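\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Solve}{\texttt{Solve}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}

\title{Jigsaw percolation: When exactly does a social network solve the ring puzzle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In jigsaw percolation, groups of people merge their puzzle pieces when they are acquainted and their pieces fit. For an Erd\H{o}s--R\'enyi social network and the $n$-cycle (ring) puzzle, the critical edge probability is known to be asymptotic to $\pi^2/(6\log n)$. We determine it to within the width of the critical window:
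\[
p_c(n)=\frac{\pi^2}{6\log n}-\frac{\pi^2}{\sqrt6\,(\log n)^{3/2}}-\frac{\pi^2\log\log n}{12(\log n)^2}+\frac{C+o(1)}{(\log n)^2},
\]
where $C$ is given by an explicit integer recursion. The window has width of order $(\log n)^{-2}$, and inside it the chance of solving the puzzle follows a Gumbel law. This proves a conjecture of Brummitt, Chatterjee, Dey and Sivakoff. To the same precision, no connected puzzle is harder than the ring. The results also hold for the adjacent-edge rule, with a different $C$ and with the sign of the third term reversed, so the two rules have disjoint critical windows.
\end{abstract}

\section{Introduction}

A hard problem is often solved in pieces, by people who each hold part of the answer and who can combine their parts only if they are in contact. Brummitt, Chatterjee, Dey and Sivakoff \cite{BCDS} turned this picture into a model called \emph{jigsaw percolation}. Each of $n$ people holds one piece of a puzzle, and there are two graphs on the set of people:
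\begin{itemize}
\item the \emph{people graph}, which records who is acquainted;
\item the \emph{puzzle graph}, which records whose pieces fit together.
\end{itemize}
Two groups merge when an edge of each graph runs between them. The puzzle is solved if a single group remains at the end.

Suppose that each pair of people is acquainted independently with probability $p$, and let $p_c(n)$ be the value of $p$ at which the puzzle is solved half of the time. The main theorem of \cite{BCDS} states that, for the ring puzzle,
\[
\frac1{27\log n}\le p_c(n)\le\frac{\pi^2+o(1)}{6\log n}.
\]
The upper bound is proved there for every connected puzzle. Its constant is correct for the ring \cite{GS}, but the convergence is slow. At $n=1000$ the formula gives about $0.24$, while the simulations in \cite{BCDS} give about $0.11$.

Theorem~\ref{thm:ring} below gives the probability of solving the ring up to a factor $1+o(1)$. It therefore identifies every term of $p_c(n)$ down to the scale of the random fluctuations. Theorem~\ref{thm:all} shows that the same expansion is the best possible upper bound for connected puzzles.

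\subsection{Related literature}

The closest earlier work is that of Gravner and Sivakoff \cite{GS}. They proved that $p_c(n)\log n\to\pi^2/6$ for the ring, with a sharp transition, and that $p_c(n)=\Theta(1/\log n)$ for all connected puzzles of bounded degree. Conjecture~1 of \cite{BCDS} asserts that the ring has a second term $c_2(\log n)^{-1-b}$ for some $b>0$. Its authors also mention a computation, which they do not include, in which growth from both ends of an interval improves their upper bound by a term of order $(\log n)^{-3/2}$. We confirm that this is the right mechanism and the right order. When both graphs are random, the threshold was found up to a constant in \cite{BRSS} and asymptotically in \cite{CKM}.

Similar questions have a long history in two-dimensional bootstrap percolation. There the order of the threshold is due to Aizenman and Lebowitz \cite{AL}, the first term to Holroyd \cite{Hol}, and the order of the second term to Gravner and Holroyd \cite{GH} and Hartarsky and Morris \cite{HM}. Hartarsky and Teixeira \cite{HT} found the constant in the second term. For the Frob\"ose model it comes from the integral $\int_0^\infty(e^x-1)^{-1/2}\,dx=\pi$, which also appears here. Our method is different: it rests on an exact identity, in the spirit of Gilbert's recursion for the probability that a random graph is connected \cite{Gil}.

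\subsection{Road map for the paper}

Section~\ref{sec:def} defines the process and Section~\ref{sec:results} states the results. Section~\ref{sec:path} computes the probability of solving a path whose length is polynomial in $1/p$. Section~\ref{sec:proofs} deduces the theorems, and Section~\ref{sec:disc} discusses numerical values and open questions.

\section{Formal definition of jigsaw percolation}\label{sec:def}

Fix a connected puzzle graph on a set $V$ of $n$ vertices. Under $\PP_p$ the people graph is the Erd\H{o}s--R\'enyi graph on $V$ with edge probability $p$. We treat both merging rules of \cite{BCDS} at once, and label them by a sign $\mu$. Two disjoint sets $U,W\subset V$ \emph{can merge}
\begin{itemize}
\item under the \emph{basic rule} ($\mu=1$) if a puzzle edge and a people edge each join $U$ to $W$;
\item under the \emph{adjacent-edge rule} ($\mu=-1$) if some vertex of one set has both a puzzle neighbor and a people neighbor in the other set.
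\end{itemize}
The process starts from the partition into singletons and merges clusters for as long as possible. We write $\Solve$ for the event that it ends with one cluster, and define $p_c(n)$ by $\PP_{p_c(n)}(\Solve)=1/2$. A set is \emph{internally solved} if the process on the two induced subgraphs ends with one cluster.

We use three standard facts \cite{BCDS,GS}. Call a partition \emph{inert} if no two of its parts can merge. Two sets that can merge still can after they are enlarged, so a merge never crosses the boundaries of an inert partition that the current partition refines. This gives the first two facts.
\begin{enumerate}
\item[(F1)] In whatever order merges are made, the process ends in the finest inert partition. Adding edges to either graph can only make this partition coarser.
\item[(F2)] Every cluster is internally solved, and every internally solved set lies in one final cluster. Hence the final partition is the only inert partition into internally solved sets.
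\item[(F3)] If $\Solve$ occurs and $1<x\le n$, then some internally solved set has size in $[x,2x)$.
\end{enumerate}
Fact (F3) is the argument of \cite{AL}: if merges are made one at a time, the size of the largest cluster at most doubles at each step. We also use Harris's inequality \cite{Har}: increasing events are positively correlated, and so are decreasing events.

\section{Statement of results}\label{sec:results}

\subsection{The ring puzzle}

For $\mu=\pm1$ define integers $v_n$ by
\begin{equation}\label{eq:v}
v_1=1,\qquad v_{n+1}=(2n+\mu)v_n-\sum_{\substack{1\le i<j\\ i+j=n}}(j-i)^2v_iv_j .
\end{equation}
The sequence begins $1,3,15,102,858$ for $\mu=1$, and $1,1,3,14,86$ for $\mu=-1$. We will prove that the limit
\begin{equation}\label{eq:kappa}
\kappa_\mu:=\lim_{n\to\infty}\frac{v_n}{n!\,n^{\mu-1/4}\,e^{2\sqrt n}}
\end{equation}
exists and lies in $(0,\infty)$. Put
\begin{equation}\label{eq:rho}
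\rho(p):=\sqrt2\,e^{\pi^2/12}\,\kappa_\mu\,p^{-\mu/2}\exp\Big(-\frac{\pi^2}{6p}+\frac{\pi}{\sqrt p}\Big).
\end{equation}
Informally, $\rho(p)$ is the density of places on the ring from which a cluster grows without stopping. For real $x$ let
\[
p_n(x):=\frac{\pi^2}{6\log n}\bigg(1-\sqrt{\frac6{\log n}}+\frac{\gamma_\mu+x-\frac\mu2\log\log n}{\log n}\bigg),
\]
where $\gamma_\mu:=3-\frac{\pi^2}{12}+\frac\mu2\log\frac{\pi^2}6-\log(\sqrt2\,\kappa_\mu)$.

\begin{theorem}[Ring puzzle]\label{thm:ring}
Let the puzzle graph be the $n$-cycle. Under either rule, as $p\to0$ and uniformly in $n\ge p^{-2}$,
\begin{equation}\label{eq:main}
\PP_p(\Solve)=(1+o(1))\big(1-e^{-n\rho(p)}\big).
\end{equation}
Consequently $\PP_{p_n(x)}(\Solve)\to1-\exp(-e^x)$ as $n\to\infty$ for every real $x$, and
\begin{equation}\label{eq:pc}
p_c(n)=\frac{\pi^2}{6\log n}-\frac{\pi^2}{\sqrt6\,(\log n)^{3/2}}-\frac{\mu\pi^2\log\log n}{12(\log n)^2}+\frac{\pi^2(\gamma_\mu+\log\log2)+o(1)}{6(\log n)^2}.
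\end{equation}
\end{theorem}

\begin{remark}
This proves Conjecture~1 of \cite{BCDS}, with $b=1/2$ and $c_2=-\pi^2/\sqrt6$.
\end{remark}

\begin{remark}
The critical value of the adjacent-edge rule exceeds that of the basic rule by $(\pi^2/6+o(1))\log\log n/(\log n)^2$, which is much more than the width of either window. Halfway between the two values, the basic rule solves the ring with probability tending to $1$ and the adjacent-edge rule with probability tending to $0$. This answers the part of Open Problem~3 of \cite{BCDS} that concerns the ring.
\end{remark}

\subsection{Arbitrary connected puzzles}

\begin{theorem}[The ring is asymptotically the hardest puzzle]\label{thm:all}
Under either rule, as $p\to0$ and uniformly over connected puzzle graphs with $n\ge p^{-2}$ vertices,
\begin{equation}\label{eq:all}
\PP_p(\Solve)\ge(1-o(1))\big(1-e^{-n\rho(p)}\big).
\end{equation}
Consequently the largest critical value of a connected puzzle on $n$ vertices is also given by the right side of \eqref{eq:pc}.
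\end{theorem}

\begin{remark}
No bound on the degrees is assumed. Since the ring has degree $2$, the upper bound is also optimal among puzzles of maximum degree at most $D$, for each $D\ge2$.
\end{remark}

\section{Erd\H{o}s--R\'enyi random graphs solving a path}\label{sec:path}

From now on $p$ is smaller than an absolute constant, and the constants in $O(\cdot)$ are absolute. We write $f\sim g$ for $f/g\to1$, and limits are taken as $p\to0$ unless we say otherwise. We work with two scales,
\[
L:=\lceil p^{-5/4}\rceil,\qquad N:=\lceil p^{-3/2}\rceil .
\]
Let $s_n$ be the probability that the path on $n$ vertices is solved.

\begin{proposition}[Path puzzle]\label{prop:path}
The limit \eqref{eq:kappa} exists in $(0,\infty)$, and $s_n\sim n\rho(p)$ uniformly for $L\le n\le2N$.
\end{proposition}

The idea is as follows. The numbers $s_n$ satisfy an exact recursion in which only a few terms matter. After rescaling, those terms form a linear difference equation of second order, which we compare with an explicitly solvable differential equation.

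Write $q:=1-p=e^{-\eps}$. For real $t>0$ and integer $n\ge1$ let
\[
a_t:=1-q^t,\qquad h_t:=\frac{pq^{t-1}}{a_t},\qquad d_t:=\frac p{a_t},\qquad H(t):=\frac{\eps}{e^{\eps t}-1},\qquad Q_n:=\prod_{j=1}^{n-1}a_j .
\]
The functions $h$, $d$ and $H$ are decreasing, and $H(t)\le 1/t$. Moreover,
\begin{equation}\label{eq:hd}
1-h_n=\frac{a_{n-1}}{a_n},\qquad d_n=p+qh_n,\qquad H(n)\le h_n\le\min\{d_n,1/n\},\qquad \int_0^\infty\!\sqrt{H}=\frac\pi{\sqrt\eps}.
\end{equation}
We have $H(t)=(1+O(p))h_t$, $(\log a_t)'=H(t)$ and $(\log h_t)'=-\eps/a_t$. Hence, for $n\ge6$ and $|x|\le3$,
\begin{equation}\label{eq:shift}
\frac{a_{n+x}}{a_n},\ \ \frac{h_{n+x}}{h_n},\ \ \frac{H(n+x)}{h_n}\ =\ 1+O(d_n).
\end{equation}
The transformation formula for Dedekind's eta function \cite[Chapter 3]{Apo} gives $Q_\infty\sim\sqrt{2\pi/\eps}\,e^{-\pi^2/(6\eps)}$. Since $1/\eps=1/p-1/2+O(p)$,
\begin{equation}\label{eq:eta}
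Q_\infty\sim\sqrt{2\pi/p}\;e^{\pi^2/12}\,e^{-\pi^2/(6p)}.
\end{equation}
Finally, $\Delta^2f_n$ denotes $f_{n+1}-2f_n+f_{n-1}$.

\subsection{Exact identities}

Regard the integers as a path. An \emph{extension} of an interval $I$ is an internally solved interval that lies immediately to the left or right of $I$ and can merge with $I$. For $|I|=k$ and $m\ge1$, let $\ell_m(k)$ be the probability that the shortest extension of $I$ to the right has length $m$. Set $\ell_0(k):=-1$. Directly from the two rules,
\begin{equation}\label{eq:l12}
\ell_1(k)=a_k,\qquad \ell_2(k)=\begin{cases}pq^ka_k,&\mu=1,\\ p^2q^k,&\mu=-1.\end{cases}
\end{equation}
If the shortest extension has length $m\ge2$, then its first vertex has no people neighbor in $I$, while one of its other vertices has one. Also, an internally solved interval together with an extension is internally solved. Therefore
\begin{equation}\label{eq:lbound}
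\ell_m(k)\le m\,q^ka_ks_m\quad(m\ge2),\qquad\qquad s_k|\ell_i(k)|\le s_{k+i}\quad(i\ge0).
\end{equation}

\begin{lemma}\label{lem:identity}
Let $n_1,n_2\ge0$ and $n=n_1+n_2\ge1$. Then, with $k=n+1-i-j$,
\[
\sum_{i=0}^{n_1}\sum_{j=0}^{n_2}s_k\,\ell_i(k)\,\ell_j(k)=0 .
\]
\end{lemma}

\begin{proof}
The probability that an interval of length $k$ has no right extension of length at most $m$ is $f_m(k):=-\sum_{j=0}^m\ell_j(k)$.

Consider the puzzle $[-n_1,n_2]$. An interval $I$ is a final cluster if and only if it is internally solved and has no extension inside the puzzle. Indeed, the condition is necessary by (F2). If it holds, then running the process separately on $I$ and on the two sides of $I$ produces an inert partition into internally solved sets.

The condition involves three independent events: one for $I$ and one for each side. Summing over the possible final clusters $[-u,w]$ of the vertex $0$ gives, for all $n_1,n_2\ge0$,
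\[
1=\sum_{u=0}^{n_1}\sum_{w=0}^{n_2}s_{k}\,f_{n_1-u}(k)\,f_{n_2-w}(k),\qquad k=u+w+1 .
\]
Multiply by $(1-x)(1-y)x^{n_1}y^{n_2}$ and sum over $n_1$ and $n_2$. As formal power series,
\[
1=\sum_{u,w\ge0}x^uy^ws_k\Big(\sum_{i\ge0}\ell_i(k)x^i\Big)\Big(\sum_{j\ge0}\ell_j(k)y^j\Big).
\]
Now compare the coefficients of $x^{n_1}y^{n_2}$.
\end{proof}

Let $t_n$ be the number of trees on $\{1,\dots,n\}$ that, as people graphs, solve the path. Only a connected people graph can solve a puzzle, so for fixed $n$
\begin{equation}\label{eq:tn}
s_n\sim t_np^{n-1}.
\end{equation}

\begin{lemma}\label{lem:trees}
We have $v_n=t_{n+1}$ if $\mu=1$, and $v_n=t_n$ if $\mu=-1$.
\end{lemma}

\begin{proof}
Adjacent intervals of lengths $k$ and $l$ can merge exactly when one of $e(k,l)$ specified pairs is a people edge. Here $e(k,l)=kl$ if $\mu=1$, and $e(k,l)=k+l-1$ if $\mu=-1$. Summing over final partitions and using (F2),
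\[
1=\sum_{r\ge1}\ \sum_{k_1+\dots+k_r=n}\ \prod_{i\le r}s_{k_i}\prod_{i<r}q^{e(k_i,k_{i+1})}.
\]
Write $q^e=1-a_e$ and expand. This gives $1/(1-x)=1/(1-B(x))$, where
\[
B(x):=\sum_{r\ge1}(-1)^{r-1}\sum_{k_1,\dots,k_r\ge1}\ \prod_{i\le r}s_{k_i}x^{k_i}\prod_{i<r}a_{e(k_i,k_{i+1})} .
\]
Hence $B(x)=x$. Taking the coefficient of $x^np^{n-1}$ for each $n$, we get
\begin{equation}\label{eq:B}
\sum_{r\ge1}(-1)^{r-1}\sum_{k_1,\dots,k_r\ge1}\ \prod_{i\le r}t_{k_i}x^{k_i}\prod_{i<r}e(k_i,k_{i+1})=x .
\end{equation}

Let $F:=\sum_nt_nx^n$ and $\vartheta:=x\,d/dx$. For $\mu=1$, \eqref{eq:B} reads
\[
F-\frac{(\vartheta F)^2}{1+\vartheta^2F}=x,
\]
and we put $G:=F/x-1$. For $\mu=-1$, write $e(k,l)=(k-\frac12)+(l-\frac12)$ and $A_j:=(\vartheta-\frac12)^jF$. The left side of \eqref{eq:B} is the upper left entry of $M(I+JM)^{-1}$, where
$M=\big(\begin{smallmatrix}A_0&A_1\\A_1&A_2\end{smallmatrix}\big)$ and $J=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. Thus
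\[
\frac{F}{(1+A_1)^2-FA_2}=x,
\]
and we put $G:=F$. In both cases the equation rearranges to
\[
G/x=1+\mu G+2\vartheta G+(\vartheta G)^2-G\,\vartheta^2G,
\]
which says that the coefficients of $G$ satisfy \eqref{eq:v}.
\end{proof}

\subsection{A linear difference equation}

Put
\[
y_n:=s_n/Q_n,\qquad z_n:=d_n^{\mu/2}y_n .
\]
Since $s_{n+1}\ge a_ns_n$, the sequence $y_n$ is nondecreasing, and $y_n\ge y_1=1$.

\begin{lemma}\label{lem:linear}
For $7\le n\le2N$ we have $\Delta^2z_n=(1+O(d_n))\,h_nz_n$.
\end{lemma}

\begin{proof}
We first show that, for $6\le n\le2N$,
\begin{equation}\label{eq:y}
\Delta^2y_n=h_n\big[y_{n-1}+(\mu+1)(y_{n-1}-y_{n-2})\big]+O(h_nd_n)y_n .
\end{equation}
Apply Lemma~\ref{lem:identity} with $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$, and divide by $Q_{n+1}$.

The terms with $i,j\le1$ contribute $y_{n+1}-2y_n+(1-h_n)y_{n-1}$. The terms with $\max(i,j)=2$ contribute
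\[
-\frac{2\ell_2(n-1)}{a_{n-1}a_n}\,y_{n-1}+\frac{2\ell_2(n-2)}{a_{n-1}a_n}\,y_{n-2}+\frac{\ell_2(n-3)^2}{a_{n-3}a_{n-2}a_{n-1}a_n}\,y_{n-3}.
\]
By \eqref{eq:l12} and \eqref{eq:shift}, this is $-(\mu+1)h_n(y_{n-1}-y_{n-2})+O(h_nd_n)y_n$.

Now let $3\le m\le(n+1)/2$. There are at most $3m$ terms with $\max(i,j)=m$, and in each of them $n+1-2m\le k\le n+1-m$. By \eqref{eq:lbound}, each is at most $m\,q^{n+1-2m}a_{n+1-m}s_{n+1-m}s_m/Q_{n+1}$ in absolute value. Together they are therefore at most
\begin{equation}\label{eq:Rm}
3m^2q^{n+1-2m}R_m\,y_n,\qquad\text{where}\quad R_m:=s_m\Big/\prod_{t=n+2-m}^{n}a_t .
\end{equation}
This product has $m-1$ factors, and every index $t$ in it exceeds both $m$ and $n/2$. The Erd\H{o}s--R\'enyi graph on $m$ vertices is connected with probability at most $(1-q^{m-1})^{m-1}$; this classical bound is Lemma~3.3 of \cite{BCS}. Hence
\begin{equation}\label{eq:conn}
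s_m\le a_m^{m-1}.
\end{equation}

\emph{Case 1: $m\le4/\eps$.} By \eqref{eq:conn}, $R_m\le\prod_t(a_m/a_t)$, and every factor is at most $1$. The first two factors are each at most $2md_n$, because $a_m\le mp$ and $a_t\ge a_n/2$. At least $m/2-3$ of the other factors have $t\ge3m/2$. Each of those is at most
\[
\eta:=\sup_{0<x\le4}\frac{1-e^{-x}}{1-e^{-3x/2}}<1 .
\]
Since $q^{-2m}\le e^8$, these values of $m$ contribute
\[
O\Big(q^nd_n^2\sum_mm^4\eta^{m/2}\Big)y_n=O(h_nd_n)y_n .
\]

\emph{Case 2: $m>4/\eps$.} By (F3), a solved path of length $m$ contains an internally solved interval with length in $[1/\eps,2/\eps)$. So \eqref{eq:conn} gives $s_m\le m^2(1-e^{-2})^{1/\eps-1}$. On the other hand,
\[
\prod_{t>m}a_t\ge\exp\Big(-2\sum_{t>m}q^t\Big)\ge\exp(-2e^{-4}/\eps).
\]
As $-\log(1-e^{-2})-2e^{-4}>1/10$, we get $R_m\le2m^2e^{-1/(10\eps)}$. These values of $m$ contribute $O(N^5e^{-1/(10\eps)})y_n$. This is $O(h_nd_n)y_n$, because $h_nd_n\ge p^2q^{2N}=\exp(-O(p^{-1/2}))$. We have proved \eqref{eq:y}.

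Let $n\ge7$ and $\delta:=y_n-y_{n-1}\in[0,y_n]$. By \eqref{eq:y} and the monotonicity of $y$, both $\Delta^2y_n$ and $\Delta^2y_{n-1}$ are $O(h_n)y_n$. So $y_{n+1}-y_n$ and $y_{n-1}-y_{n-2}$ both equal $\delta+O(h_n)y_n$, and \eqref{eq:y} becomes
\[
\Delta^2y_n=h_n(y_n+\mu\delta)+O(h_nd_n)y_n .
\]
By \eqref{eq:hd} and \eqref{eq:shift}, $(d_{n\pm1}/d_n)^{\mu/2}=1\mp\mu h_n/2+O(h_nd_n)$. Therefore
\[
d_n^{-\mu/2}\Delta^2z_n=\Delta^2y_n-\frac{\mu h_n}2(y_{n+1}-y_{n-1})+O(h_nd_n)y_n=h_ny_n+O(h_nd_n)y_n .\qedhere
\]
\end{proof}

\subsection{Solving the difference equation}

Let $\Pi_{-1}:=0$ and $\Pi_j:=\prod_{i=1}^j\big(1+\frac1{\eps i^2}\big)$ for $j\ge0$. Define
\[
\phi(t):=\sum_{j\ge0}(\Pi_j-\Pi_{j-1})e^{-\eps jt},\qquad \psi(t):=\int_0^\infty e^{-x-t/x}\,dx .
\]
The function $\phi$ is decreasing, convex and at least $1$. It is the classical hypergeometric solution of $\phi''=H\phi$ (the Hulth\'en potential at zero energy), but we verify what we need directly. Laplace's method gives
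\begin{equation}\label{eq:psi}
\psi(t)\sim\sqrt\pi\,t^{1/4}e^{-2\sqrt t}\qquad\text{as }t\to\infty .
\end{equation}

\begin{lemma}\label{lem:phi}
The following hold.
\begin{enumerate}
\item[(i)] $\phi(0)\sim\frac{\sqrt p}{2\pi}e^{\pi/\sqrt p}$, and $\phi(t)\to1$ uniformly for $t\ge p^{-9/8}$.
\item[(ii)] $\phi(t)/\phi(0)\to\psi(t)$ for each fixed $t>0$.
\item[(iii)] $\Delta^2\phi(n)=(1+O(d_n))\,h_n\phi(n)$ for all $n$ larger than an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Euler's product for the hyperbolic sine, $\phi(0)=\Pi_\infty=\frac{\sqrt\eps}\pi\sinh(\pi/\sqrt\eps)$. The second claim follows from $\Pi_j\le(1+1/\eps)^j$.

(ii) Let $J$ be a random integer with $\PP(J\le j)=\Pi_j/\Pi_\infty$, so that $\phi(t)/\phi(0)=\mathbb Ee^{-t\eps J}$. For $x>0$,
\[
\PP(\eps J\le x)=\prod_{i>x/\eps}\Big(1+\frac1{\eps i^2}\Big)^{-1}\to e^{-1/x}.
\]
So $\eps J$ converges in law to the reciprocal of a standard exponential variable, whose Laplace transform is $\psi$.

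(iii) For $j\ge1$ we have $\eps^2j^2(\Pi_j-\Pi_{j-1})=\eps\Pi_{j-1}$. Thus
\[
\phi''(t)=\eps\sum_{j\ge1}\Pi_{j-1}e^{-\eps jt}=H(t)\phi(t).
\]
By \eqref{eq:shift},
\[
\Delta^2\phi(n)=\int_{-1}^1(1-|x|)\phi''(n+x)\,dx=(1+O(d_n))\,h_n\int_{-1}^1(1-|x|)\phi(n+x)\,dx .
\]
By convexity, the last integral lies between $\phi(n)$ and $\phi(n)+\Delta^2\phi(n)$. Since $h_n\le\min\{d_n,1/n\}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
\emph{Step 1: $z_n$ grows.} Recall that $d_n\le p+1/n$. So there is a constant $n_0$ such that, for small $p$ and $n_0\le n\le2N$, Lemma~\ref{lem:phi}(iii) applies and $\Delta^2z_n\ge h_nz_n/2$. For fixed $n$, both $h_n$ and $d_n$ tend to $1/n$, and by \eqref{eq:tn}
\[
z_n\to\zeta_n:=\frac{t_n}{(n-1)!\,n^{\mu/2}}\ge n^{-1/2}.
\]
Hence $\Delta^2\zeta_n\ge n^{-3/2}/2$ for $n\ge n_0$.

If $\zeta$ were nonincreasing from $n_0$ on, we would have $\zeta_n-\zeta_{n+1}\ge\sum_{m>n}m^{-3/2}/2$. The right side is not summable in $n$, which contradicts $\zeta>0$. So $\zeta_{n_*+1}>\zeta_{n_*}$ for some $n_*\ge n_0$.

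Let $\beta_n:=z_{n+1}/z_n-1$, and fix $c\in(0,1/2]$ such that $\beta_{n_*}\ge c\sqrt{h_{n_*}}$ for all small $p$. If $\beta_{n-1}\ge c\sqrt{h_{n-1}}$, then $\beta_{n-1}\ge c\sqrt{h_n}$, and so
\[
\beta_n=\frac{\Delta^2z_n}{z_n}+\frac{\beta_{n-1}}{1+\beta_{n-1}}\ge\frac{h_n}2+c\sqrt{h_n}-c^2h_n\ge c\sqrt{h_n}.
\]
By induction, $\beta_n\ge c\sqrt{h_n}$ for $n_*\le n\le2N$.

\emph{Step 2: the Wronskian is almost constant.} Let
\[
W_n:=\phi(n)z_{n+1}-\phi(n+1)z_n .
\]
Since $\phi$ is decreasing, Step 1 gives $W_n\ge c\sqrt{h_n}\,\phi(n)z_n$. By Lemmas~\ref{lem:linear} and \ref{lem:phi}(iii),
\[
W_n-W_{n-1}=\phi(n)\Delta^2z_n-z_n\Delta^2\phi(n)=O(h_nd_n)\phi(n)z_n=O\big(\sqrt{h_n}\,d_n\big)W_n .
\]
By \eqref{eq:hd},
\[
\sum_{n>M}\sqrt{h_n}\,d_n\le\sum_{n>M}n^{-3/2}+p\sum_{n\ge1}\sqrt{h_n}=O\big(M^{-1/2}+\sqrt p\big).
\]
So for every sufficiently large $M$,
\begin{equation}\label{eq:W}
W_n=\big(1+O(M^{-1/2}+\sqrt p)\big)W_M\qquad(M\le n\le2N).
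\end{equation}

For fixed $n\ge n_*$, Lemma~\ref{lem:phi}(ii) shows that $W_n/\phi(0)$ tends to
\[
w_n:=\psi(n)\zeta_{n+1}-\psi(n+1)\zeta_n\ge cn^{-1/2}\psi(n)\zeta_n>0 .
\]
Letting $p\to0$ in \eqref{eq:W} gives $w_n=(1+O(M^{-1/2}))w_M$ for all $n\ge M$. Hence $w_n$ converges, as $n\to\infty$, to some $w\in(0,\infty)$. Now use \eqref{eq:W} again, letting first $p\to0$ and then $M\to\infty$. We obtain
\begin{equation}\label{eq:W2}
W_n\sim w\,\phi(0)\qquad\text{uniformly for }p^{-9/8}\le n\le2N .
\end{equation}

\emph{Step 3: the constant.} By \eqref{eq:psi}, as $n\to\infty$,
\[
\frac{\zeta_{n+1}}{\psi(n+1)}-\frac{\zeta_n}{\psi(n)}=\frac{w_n}{\psi(n)\psi(n+1)}\sim\frac w\pi\,n^{-1/2}e^{4\sqrt n}.
\]
Summing gives $\zeta_n/\psi(n)\sim\frac w{2\pi}e^{4\sqrt n}$, that is,
\[
t_n\sim\frac{w}{2\sqrt\pi}\,(n-1)!\;n^{\mu/2+1/4}e^{2\sqrt n}.
\]
By Lemma~\ref{lem:trees}, the limit \eqref{eq:kappa} exists and $\kappa_\mu=w/(2\sqrt\pi)$.

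\emph{Step 4: long paths.} Fix $M$ for which \eqref{eq:W} holds. For $L\le n\le2N$,
\[
\frac{z_n}{\phi(n)}=\frac{z_M}{\phi(M)}+\sum_{m=M}^{n-1}\frac{W_m}{\phi(m)\phi(m+1)} .
\]
The first term is $O(1)$. Since $\phi\ge1$, the terms with $m<p^{-9/8}$ add up to $O(p^{-9/8}\phi(0))=o(n\phi(0))$. By \eqref{eq:W2} and Lemma~\ref{lem:phi}(i), each remaining term is $(w+o(1))\phi(0)$. Thus $z_n\sim nw\phi(0)$. In this range $d_n\sim p$ and $Q_n\sim Q_\infty$, so
\[
s_n=Q_nd_n^{-\mu/2}z_n\sim n\cdot2\sqrt\pi\,\kappa_\mu\,p^{-\mu/2}\,Q_\infty\,\phi(0)\sim n\rho(p),
\]
by \eqref{eq:eta} and Lemma~\ref{lem:phi}(i).
\end{proof}

\section{Erd\H{o}s--R\'enyi random graphs solving ring and connected puzzles}\label{sec:proofs}

As in \cite{BCDS,GS}, we use the fact that a large cluster almost never stops growing. We need a version with a multiplicative error.

\begin{lemma}\label{lem:finish}
Consider a connected puzzle with at most $2N$ vertices, and a family $\mathcal F$ of at most $N^2$ vertex sets, each of size at least $L$. Let $E$ be the event that some member of $\mathcal F$ lies inside one final cluster. Then $\PP_p(\Solve)\ge(1-o(1))\PP_p(E)$, uniformly in these choices.
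\end{lemma}

\begin{proof}
Let $E'$ be the event that, for each $F\in\mathcal F$, every vertex outside $F$ has a people neighbor in $F$. Then $\PP_p(E')\ge1-2N^3q^L=1-o(1)$. On $E'$, a cluster that contains some $F\in\mathcal F$ can merge with every cluster that is adjacent to it in the puzzle. So $E\cap E'\subset\Solve$. Both events are increasing, and Harris's inequality applies.
\end{proof}

\subsection{Lower bound on the critical value for the ring}

\begin{proposition}\label{prop:ring}
For the ring puzzle, $\PP_p(\Solve)\le(1+o(1))(1-e^{-n\rho(p)})$ uniformly in $n\ge p^{-2}$.
\end{proposition}

\begin{proof}
Choose $k=\lceil n/(N-2L)\rceil\sim n/N$ arcs of length $N$ such that every arc of length less than $2L$ lies in one of them. Let $\theta$ be the probability that a given chosen arc contains an internally solved interval of length at least $L$. Apply Lemma~\ref{lem:finish} to this arc. Together with Proposition~\ref{prop:path}, it gives
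\[
\theta\le(1+o(1))s_N\sim N\rho(p)\to0 .
\]
By (F3), if the ring is solved then some chosen arc contains such an interval. Harris's inequality gives
\[
1-\PP_p(\Solve)\ge(1-\theta)^k\ge e^{-(1+o(1))n\rho(p)} .
\]
Finally, $(1-e^{-\lambda x})/(1-e^{-x})\to1$ as $\lambda\to1$, uniformly in $x>0$.
\end{proof}

\subsection{Upper bound on the critical value for every puzzle}

\begin{proposition}\label{prop:tree}
Uniformly over puzzle graphs that are trees $T$ with $N\le|T|\le2N$,
\[
\PP_p(\Solve)\ge(1-o(1))\,|T|\,\rho(p).
\]
\end{proposition}

We will show that such a tree either is almost a path or is much easier to solve than a path. Let $K:=\lceil p^{-1/8}\rceil$. Call a vertex $v$ a \emph{fork} if the components of $T-v$ can be divided into three groups containing at least $L$, $L$ and $K$ vertices. Note that, by \eqref{eq:rho} and \eqref{eq:eta},
\begin{equation}\label{eq:rhoQ}
\rho(p)=O\big(Q_\infty e^{\pi/\sqrt p}\big).
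\end{equation}

\begin{lemma}\label{lem:fork}
Uniformly over trees $T$ with $|T|\le2N$ that have a fork, $\PP_p(\Solve)/(N\rho(p))\to\infty$.
\end{lemma}

\begin{proof}
We grow a cluster in three directions until it has $K$ vertices, and then in two directions until it has $L$ vertices.

\emph{Growth along legs.} Take a set $U$ of $k_0$ vertices and $r$ disjoint sequences of other vertices, called legs. For $\bi=(i_1,\dots,i_r)$, let $U_\bi$ consist of $U$ and the first $i_t$ vertices of leg $t$, for each $t$. Starting from $U$, we may add the next vertex of any leg if it has a people neighbor in the current set. Let $g(\bi)$ be the probability that $U_\bi$ can be built in this way. It depends only on $k_0$ and $\bi$, and it involves no pair inside $U$.

If the legs are cut off at lengths $n_1,\dots,n_r$, the growth stops at a unique set. Summing over that set gives
\[
1=\sum_{\bi\le(n_1,\dots,n_r)}g(\bi)\prod_{t:\,i_t<n_t}q^{|U_\bi|}.
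\]
Multiply by $\prod_t(1-x)x^{n_t}$ and sum over $n_1,\dots,n_r$. With $G_n:=\sum_{|U_\bi|=n}g(\bi)$, this gives
\begin{equation}\label{eq:legs}
\sum_{n\ge k_0}G_nx^{n-k_0}(1-a_nx)^r=1 .
\end{equation}
Put $Y^{(r)}_n:=G_nQ_{k_0}/Q_n$.

We use the following observation. If $0<\alpha\le1$, $X_n\ge(1+\alpha)X_{n-1}>0$ and $\Delta^2X_n\ge\alpha^2X_{n-1}$, then
\begin{equation}\label{eq:ric}
X_{n+1}\ge2X_n-(1-\alpha^2)X_{n-1}\ge(1+\alpha)X_n .
\end{equation}
It can be iterated along any decreasing sequence of values of $\alpha$.

\emph{Two legs, with $k_0=K$.} Write $Y=Y^{(2)}$. By \eqref{eq:legs}, $Y_K=1$, $Y_{K+1}=2$, and $\Delta^2Y_n=h_nY_{n-1}$ for $n>K$. So \eqref{eq:ric} gives $Y_L\ge\prod_{n=K}^{L-1}(1+\sqrt{h_n})$. By \eqref{eq:hd},
\begin{equation}\label{eq:two}
\log Y^{(2)}_L\ge\int_K^L\sqrt H-O(\log L)\ge\frac\pi{\sqrt p}-2\sqrt K-O(\log L).
\end{equation}

\emph{Three legs, with $k_0=1$.} Write $Y=Y^{(3)}$ and $X_n:=Y_n-Y_{n-1}$. By \eqref{eq:legs}, $Y_1=1$, $Y_2=3$ and $Y_3=6+3h_2\ge7$, so $X_3\ge2X_2>0$. For $n\ge3$, \eqref{eq:legs} gives
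\[
\Delta^2X_n=3h_nY_{n-1}-\big[1-(1-h_n)(1-h_{n-1})^2\big]Y_{n-2}.
\]
Since $(1-h_n)h_{n-1}=h_n/q$, the bracket equals $h_n\big(1+(2-h_{n-1})/q\big)$. For $n\le K$ we have $h_{n-1}\ge2p$, so the bracket is at most $3h_n$, and $\Delta^2X_n\ge3h_nX_{n-1}$. Apply \eqref{eq:ric} with $\alpha=\sqrt{3h_n}\le1$. Since $h_n\sim1/n$ uniformly for $n\le K$,
\begin{equation}\label{eq:three}
\log Y^{(3)}_K\ge\log X_K\ge\sum_{n=3}^{K-1}\log\big(1+\sqrt{3h_n}\big)=(2\sqrt3+o(1))\sqrt K .
\end{equation}

\emph{Conclusion.} Let $v$ be a fork. Order each of its three groups by distance from $v$, and use these sequences as legs. Every vertex of a leg is a puzzle neighbor of $v$ or of an earlier vertex of that leg. So each growth step is a legal merge under both rules.

Start from $U=\{v\}$. At most $K^2$ of the sets $U_\bi$ have size $K$, so one of them is internally solved with probability at least $Q_KY^{(3)}_K/K^2$. Restart from that set, using the rest of the two long legs. At most $L$ of the new sets have size $L$, and the new growth involves new pairs only. Hence some fixed set of $L$ vertices is internally solved with probability at least
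\[
\frac{Q_L\,Y^{(3)}_KY^{(2)}_L}{K^2L}\ge Q_\infty\exp\Big(\frac\pi{\sqrt p}+(2\sqrt3-2+o(1))\sqrt K\Big).
\]
Here we used \eqref{eq:two}, \eqref{eq:three} and $\log L=o(\sqrt K)$. Since also $\log N=o(\sqrt K)$, the claim follows from \eqref{eq:rhoQ} and Lemma~\ref{lem:finish}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
By Lemma~\ref{lem:fork} we may assume that $T$ has no fork. Let $S$ be the set of vertices $v$ such that every component of $T-v$ has fewer than $|T|-5L$ vertices. It contains a centroid of $T$. It is also connected: if $v$ lies strictly between $v'$ and $v''$, then each component of $T-v$ is contained in a component of $T-v'$ or of $T-v''$.

Let $v\in S$. The components of $T-v$ other than the largest contain at least $5L$ vertices in total. If each of them had fewer than $L$ vertices, we could form from them two groups with sizes in $[L,2L)$ and have at least $L$ vertices left over, so $v$ would be a fork. Thus the two largest components have at least $L$ vertices each. Since $v$ is not a fork, the remaining components have fewer than $K$ vertices in total.

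A neighbor of $v$ belongs to $S$ exactly when its component of $T-v$ has more than $5L$ vertices. It follows that $S$ is a path. Fewer than $K$ vertices of $T\setminus S$ hang from each interior vertex of $S$, and at most $11L$ hang from each end. So if $b$ is the number of vertices of $S$ with a neighbor outside $S$, then
\begin{equation}\label{eq:S}
|T|\le|S|+Kb+22L .
\end{equation}
In particular $|S|\ge(N-22L)/(K+1)\ge L$.

\emph{Case 1: $b\le p^{1/4}|S|$.} Then $|S|\sim|T|$ by \eqref{eq:S}. Lemma~\ref{lem:finish} with $\mathcal F=\{S\}$ and Proposition~\ref{prop:path} give
\[
\PP_p(\Solve)\ge(1-o(1))s_{|S|}\sim|T|\rho(p).
\]

\emph{Case 2: $b>p^{1/4}|S|$.} Let $l:=\lceil1/\eps\rceil$ and $m:=\lfloor p^{-3/4}/5\rfloor$. Cover $S$ by at most $2|S|/l$ subpaths of $l$ vertices each. One of them, $I$, contains at least $p^{1/4}l/2\ge2m$ vertices with a neighbor outside $S$. Fix $2m$ such neighbors; they are distinct because $T$ is a tree.

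The path $I$ is internally solved with probability at least $Q_l$. Independently, each of the $2m$ neighbors has a people edge to $I$ with probability $a_l>1/2$. So with probability at least $1/2$, at least $m$ of them do, and we merge $m$ of them with $I$. Now add the vertices of $S\setminus I$ one at a time, moving outward from $I$. This involves only pairs that have not been examined. Therefore $S$ lies in one final cluster with probability at least
\[
\frac12\,Q_l\prod_{j\ge l+m}a_j=\frac12\,Q_\infty\prod_{j=l}^{l+m-1}a_j^{-1}\ge\frac12\,Q_\infty(1-e^{-2})^{-m}.
\]
Since $m\sqrt p\to\infty$, \eqref{eq:rhoQ} shows that this exceeds $2N\rho(p)$ for small $p$. Lemma~\ref{lem:finish} completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

We first prove \eqref{eq:all}. By (F1) we may replace the puzzle graph by a spanning tree. Lemma~1 of \cite{BCDS} states that the vertices of a connected graph can be covered by connected sets of size at most $2N$, all but the last of size at least $N$, any two of which share at most one vertex.

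Discard the last set, and call the others $B_1,\dots,B_k$. Let $\pi_i$ be the probability that $B_i$ is internally solved. These events depend on disjoint sets of pairs, so they are independent. By Proposition~\ref{prop:tree},
\[
\sum_i\pi_i\ge(1-o(1))(n-2N)\rho(p)=(1-o(1))\,n\rho(p).
\]

Order the vertices outside $B_i$ by their puzzle distance from $B_i$. If $B_i$ is internally solved, and each of these vertices has a people neighbor in $B_i$ or among the earlier vertices, then $\Solve$ occurs. The second condition is independent of the first, and it fails with probability at most $\delta:=\sum_{j\ge N}q^j=o(1)$. So if $\Sigma$ is the sum of the $\pi_i$ over any subfamily, then
\[
\PP_p(\Solve)\ge1-e^{-\Sigma}-\delta\Sigma\ge\big(1-\delta(1+\Sigma)\big)\big(1-e^{-\Sigma}\big).
\]
If $\sum_i\pi_i\le\delta^{-1/2}$, take the whole family. Otherwise take a subfamily with $\delta^{-1/2}-1\le\Sigma\le\delta^{-1/2}$, which gives $\PP_p(\Solve)\ge1-o(1)$. In both cases \eqref{eq:all} follows. Together with Proposition~\ref{prop:ring}, it gives \eqref{eq:main}.

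Now let $p=p_n(x)$ and $n\to\infty$, so that $n\ge p^{-2}$ eventually. Expanding,
\begin{align*}
\frac{\pi^2}{6p}&=\log n+\sqrt{6\log n}+6-\gamma_\mu-x+\frac\mu2\log\log n+o(1),\\
\frac\pi{\sqrt p}&=\sqrt{6\log n}+3+o(1),\\
\log p&=\log\frac{\pi^2}6-\log\log n+o(1).
\end{align*}
By \eqref{eq:rho} and the definition of $\gamma_\mu$, we get $n\rho(p)\to e^x$. So for the ring, $\PP_{p_n(x)}(\Solve)\to1-\exp(-e^x)$. This limit equals $1/2$ at $x=\log\log2$, and monotonicity in $p$ gives \eqref{eq:pc}. Theorem~\ref{thm:ring} is proved.

Finally, fix $x>\log\log2$. By \eqref{eq:all}, for large $n$ every connected puzzle on $n$ vertices has $\PP_{p_n(x)}(\Solve)>1/2$, and hence has critical value less than $p_n(x)$. The ring supplies the matching lower bound on the largest critical value. Theorem~\ref{thm:all} is proved. \qed

\section{Discussion and future directions}\label{sec:disc}

Extrapolating from the first terms of \eqref{eq:v} suggests that $\kappa_1\approx0.017$ and $\kappa_{-1}\approx0.085$. These decimal values are not rigorous, and the proofs do not use them. With $\kappa_1=0.017$, the equation $1000\,\rho(p)=\log2$ is solved by $p\approx0.11$. This agrees with the critical value that was estimated by simulation in \cite{BCDS} for the ring with $n=1000$.

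We have determined the constants only as limits of an explicit recursion.

\begin{open}
Does $\kappa_\mu$ have a closed form?
\end{open}

Gravner and Sivakoff \cite{GS} also found the leading term of $p_c(n)$ for the ring when a vertex needs $\sigma\ge2$ acquaintances in a cluster in order to join it. Our estimates do not cover that rule.

\begin{open}
Find the critical window of the ring puzzle for $\sigma\ge2$.
\end{open}

Theorem~\ref{thm:all} bounds the critical value of every puzzle from above, but Lemma~\ref{lem:identity} relies on clusters being intervals.

\begin{open}
Does the two-dimensional torus puzzle also have a Gumbel window of width $\Theta((\log n)^{-2})$? If so, where is it located?
\end{open}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz (1988). Metastability effects in bootstrap percolation. \emph{J. Phys. A} \textbf{21} 3801--3813.

\bibitem{Apo} T. M. Apostol (1990). \emph{Modular Functions and Dirichlet Series in Number Theory}, 2nd ed. Springer, New York.

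\bibitem{BCS} M. Biskup, L. Chayes and S. A. Smith (2007). Large-deviations/thermodynamic approach to percolation on the complete graph. \emph{Random Structures Algorithms} \textbf{31} 354--370. arXiv:math/0506255.

\bibitem{BRSS} B. Bollob\'as, O. Riordan, E. Slivken and P. Smith (2017). The threshold for jigsaw percolation on random graphs. \emph{Electron. J. Combin.} \textbf{24}(2). arXiv:1503.05186.

\bibitem{BCDS} C. D. Brummitt, S. Chatterjee, P. S. Dey and D. Sivakoff (2015). Jigsaw percolation: What social networks can collaboratively solve a puzzle? \emph{Ann. Appl. Probab.} \textbf{25} 2013--2038.

\bibitem{CKM} O. Cooley, T. Kapetanopoulos and T. Makai (2019). The sharp threshold for jigsaw percolation in random graphs. \emph{Adv. in Appl. Probab.} \textbf{51} 378--407.

\bibitem{Gil} E. N. Gilbert (1959). Random graphs. \emph{Ann. Math. Statist.} \textbf{30} 1141--1144.

\bibitem{GH} J. Gravner and A. E. Holroyd (2008). Slow convergence in bootstrap percolation. \emph{Ann. Appl. Probab.} \textbf{18} 909--928.

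\bibitem{GS} J. Gravner and D. Sivakoff (2017). Nucleation scaling in jigsaw percolation. \emph{Ann. Appl. Probab.} \textbf{27} 395--438.

\bibitem{Har} T. E. Harris (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} \textbf{56} 13--20.

\bibitem{HM} I. Hartarsky and R. Morris (2019). The second term for two-neighbour bootstrap percolation in two dimensions. \emph{Trans. Amer. Math. Soc.} \textbf{372} 6465--6505.

\bibitem{HT} I. Hartarsky and A. Teixeira (2024). Bootstrap percolation is local. arXiv:2404.07903.

\bibitem{Hol} A. E. Holroyd (2003). Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields} \textbf{125} 195--224.

\end{thebibliography}

\end{document}
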